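\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Hm}{\mathcal H}
\newcommand{\T}{\mathcal T}
\newcommand{\W}{\mathcal W}
\newcommand{\Ct}{\mathcal C}
\newcommand{\bo}{\partial\Omega}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{\Large\bf Traces of $W^{1,1}$ on arbitrary domains:\\ dyadic norms and linear extension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the open sets $\Omega$ for which the boundary trace of $W^{1,1}(\Omega)$ has a bounded linear right inverse. In $\R^n$, $n\ge2$, such an operator exists if and only if no set of finite perimeter in $\Omega$ touches $\bo$ along a set of finite positive $(n-1)$-dimensional measure. This is also the exact condition for the trace space to have a norm of dyadic type. No regularity of $\Omega$ is assumed, and the theorem extends to complete doubling spaces with a $1$-Poincar\'e inequality. For a bounded simply connected planar domain, the condition says that harmonic measure is singular with respect to length. We also find all $A_1$ weights on the half-space that allow a linear extension.
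\end{abstract}

\noindent{\small {\it Mathematics Subject Classification}: 46E35, 46E36, 26B30.\\
{\it Key words and phrases}: trace space, linear extension operator, dyadic norm, finite perimeter.}

\section{Introduction}
Gagliardo \cite{Ga} identified the traces of $W^{1,p}(\R^{n+1}_+)$ as a Besov space when $p>1$, and as $L^1(\R^n)$ when $p=1$. His extension operator for $p=1$ is not linear, and by a theorem of Peetre \cite{Pe} no linear one exists; see also \cite{PW}. This obstruction depends on the domain. On the von Koch snowflake the trace of $W^{1,1}$ does have a bounded linear right inverse, and the trace space is isomorphic to $\ell^1$; see Kazaniecki--Wojciechowski \cite{KaW}. It also depends on the measure, since it disappears on the half-space for certain weights that blow up at the boundary. To decide for which $A_1$ weights this happens is Problem 1.2 in Tyulenev \cite{Ty}.

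Both behaviours occur in metric spaces. For uniform domains with an Ahlfors regular boundary of codimension less than one, Mal\'y \cite{Ma} obtained a Besov trace space and a linear extension. In codimension one, Mal\'y, Shanmugalingam and Snipes \cite{MSS} obtained $L^1$ and a non-linear extension. Chikalov \cite{Ch} studies the linearity question for limiting Besov traces on Ahlfors regular sets.

On regular trees, the trace results of \cite{BBGS} were developed by Koskela--Wang \cite{KW} and, for Orlicz--Sobolev spaces, by Wang \cite{W}. There the trace norm is a weighted sum of differences of integral averages, and the same averages give a linear extension. For $p>1$, linear extension is now known on all finite weighted trees, see \cite{FK,PSE}. For $p=1$, the results above concern special domains or measures. We ask on which domains a dyadic norm and a linear extension exist at this endpoint, and we answer the question for all open sets.

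Let $(X,d,\mu)$ be a complete metric space with a doubling measure that supports a $1$-Poincar\'e inequality, and let $\emptyset\ne\Omega\subsetneq X$ be open. Let $N^{1,1}_0(\Omega)$ be the closure of the compactly supported functions in the Newtonian space $N^{1,1}(\Omega)$. The \emph{trace space} is
\[
\T(\Omega)=N^{1,1}(\Omega)/N^{1,1}_0(\Omega),
\]
and $\Tr$ is the quotient map. In $\R^n$ we have $N^{1,1}=W^{1,1}$, and on a Lipschitz domain $\Tr$ is the classical trace. Let $\Hm$ be the Hausdorff measure of codimension one. The \emph{contact set} of a measurable set $A\subset\Omega$ is
\[
\Ct(A)=\Big\{x\in\bo:\ \limsup_{r\to0}\frac{\mu(A\cap B(x,r))}{\mu(B(x,r))}>0\Big\}.
\]

\begin{thm}\label{main}
The following conditions are equivalent.
\begin{itemize}
\item[\rm(i)] There is a bounded linear operator $E:\T(\Omega)\to N^{1,1}(\Omega)$ with $\Tr\circ E={\rm Id}$.
\item[\rm(ii)] There are linear functionals $\lambda_k$ such that $\|f\|_{\T(\Omega)}\approx\sum_k|\lambda_k(f)|$. That is, $\T(\Omega)$ is isomorphic to a subspace of $\ell^1$.
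\item[\rm(iii)] If $A\subset\Omega$ has finite perimeter in $\Omega$ and $\Hm(\Ct(A))<\infty$, then $\Ct(A)$ is the union of a countable set and an $\Hm$-null set.
\end{itemize}
If they hold, then $E$ can be chosen with norm bounded by a constant that depends only on $X$.
\end{thm}

In $\R^n$ with $n\ge2$, condition (iii) reads
\[
\Hm^{n-1}(\Ct(A))\in\{0,\infty\}\quad\text{for every $A\subset\Omega$ of finite perimeter in $\Omega$.}
\]
Peetre's theorem follows by taking a half-ball for $A$. Condition (iii) also fails for the $K$-ary tree of \cite{BBGS,W} with metric density $e^{-\epsilon|x|}$ and weight $e^{-\beta|x|}$ when $\beta-\log K=\epsilon$. This is the borderline value that is excluded in \cite{W} for $p=1$. The main content of Theorem \ref{main} is the converse: a piece of boundary of finite area is the only obstruction, however irregular the domain is.

The theorem rests on a description of the trace norm that is valid on every open set. For $x\in\bo$ put
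\[
u^\vee(x)=\sup\{t>0:\ x\in\Ct(\{|u|>t\})\},\qquad \sup\emptyset=0.
\]
This is the approximate upper limit of $|u|$ at $x$.

\begin{thm}\label{structure}
There are a countable locally Lipschitz partition of unity $\{\psi_j\}$ on $\Omega$, linear functionals $\ell_j$ on $\T(\Omega)$, and weights $m_j,w_{ij}\in[0,\infty]$ with the following properties. If $0\le u\le1$, then $0\le\ell_j(\Tr u)\le1$. The operator $E_0f=\sum_j\ell_j(f)\psi_j$ is bounded from $\T(\Omega)$ to $N^{1,1}(\Omega)$. Whenever $f=\Tr u$,
\begin{equation}\label{norm}
\|f\|_{\T(\Omega)}\approx\sum_jm_j|\ell_j(f)|+\sum_{i<j}w_{ij}|\ell_i(f)-\ell_j(f)|+\int_{\bo}(u-E_0f)^\vee\,d\Hm .
\end{equation}
Here $0\cdot\infty=0$, and all constants depend only on $X$.
\end{thm}

Thus every trace norm is the sum of a dyadic part, as in \cite{KW,W}, and an $L^1$ part, as in \cite{Ga}. The means $\ell_j$ replace integral averages. They are obtained by a limiting argument and are not given by a formula. In the next two situations, condition (iii) takes a classical form.

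\begin{cor}\label{planar}
Let $\Omega\subset\R^2$ be a bounded simply connected domain. The trace of $W^{1,1}(\Omega)$ has a bounded linear right inverse if and only if the harmonic measure of $\Omega$ is singular with respect to $\Hm^1$.
\end{cor}

\begin{cor}\label{weights}
Let $\gamma\in A_1(\R^{n+1})$, $n\ge1$. The trace of $W^{1,1}(\R^{n+1}_+,\gamma)$ has a bounded linear right inverse if and only if
\begin{equation}\label{blowup}
\lim_{r\to0}\frac1{r^{n+1}}\int_{B(x,r)}\gamma=\infty\qquad\text{for Lebesgue almost every }x\in\R^n=\partial\R^{n+1}_+ .
\end{equation}
\end{cor}

Together with Remark \ref{local}, this answers \cite[Problem 1.2]{Ty}.

The main step is Proposition \ref{partition}. It divides any finite family of Whitney balls into pieces that satisfy a trace inequality of Burago--Maz'ya type \cite[Chapter 9]{Maz} with a uniform constant, while the cuts satisfy a Hardy-type inequality. Partitions of this kind, combined with flows, are used in network routing \cite{Ra,RST}, where logarithmic factors are lost. A related result is Friedrich's decomposition of planar domains into John domains \cite{Fr}. We avoid the logarithmic loss by a greedy selection followed by a variational one. The use of the Banach space structure of $\ell^1$ to explain Peetre's theorem comes from \cite{PW,KaW}.

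Section \ref{prelim} collects facts on perimeter, introduces the Whitney graph, and relates $u^\vee$ to the trace norm. Section \ref{proofs} contains the proofs of the results above.

We write $a\lesssim b$ for $a\le Cb$, and $a\approx b$ for $a\lesssim b\lesssim a$. The positive constants $C$ and $c$ may vary from line to line. They depend on the doubling and Poincar\'e constants, and also on $\diam X$ when $X$ is bounded.

\section{Preliminaries}\label{prelim}
\subsection{Metric measure spaces and perimeter}
We refer to \cite{BB} for Newtonian spaces. After a bi-Lipschitz change of the metric, which does not affect our statements, we may assume that $X$ is geodesic. The Poincar\'e inequality then holds with the same ball on both sides. There are $q,Q>0$ such that
\begin{equation}\label{doubling}
c\Big(\frac rR\Big)^Q\le\frac{\mu(B(y,r))}{\mu(B(x,R))}\le C\Big(\frac rR\Big)^q
\qquad\text{if }r\le R\text{ and }d(x,y)\le5R,
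\end{equation}
where the upper bound requires $R\le2\diam X$. By annular decay \cite{Bu}, the function $r\mapsto\mu(B(x,r))$ is continuous, and for some $c_0\in(0,1)$,
\begin{equation}\label{annular}
\mu(B(x,(1-c_0)r))\ge\tfrac12\mu(B(x,r)).
\end{equation}

For $B=B(x,r)$ write $h(B)=h(x,r)=\mu(B)/r$. Let $\Hm_\delta(F)$ be the infimum of $\sum h(B_i)$ over all covers of $F$ by balls of radius at most $\delta$. Then $\Hm=\lim_{\delta\to0}\Hm_\delta$.

We use the space $BV(\Omega)$ of Miranda \cite{Mi}, with norm $\|u\|_{BV}=\|u\|_{L^1(\Omega)}+\|Du\|(\Omega)$. It contains $N^{1,1}(\Omega)$ continuously, and it satisfies the coarea formula and the Poincar\'e inequality. The closure of the compactly supported functions in this norm is denoted by $BV_0(\Omega)$. We write $P(A,\cdot)=\|D\chi_A\|$ and $P(A)=P(A,X)$. The set $\partial^*A$ consists of the points at which both $A$ and its complement have positive upper density. The following theorem is due to Ambrosio \cite{Am}, Ambrosio--Miranda--Pallara \cite{AMP} and Lahti \cite{La}. In $\R^n$ it goes back to De Giorgi and Federer.

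\begin{thm}\label{federer}
Let $A$ be measurable and $U$ open. Then $P(A,U)<\infty$ if and only if $\Hm(\partial^*A\cap U)<\infty$. In that case $P(A,\cdot)\approx\Hm|_{\partial^*A}$ in $U$, and the lower density of $A$ is at least $c_1=c_1(X)>0$ at $\Hm$-a.e.\ point of $\partial^*A\cap U$.
\end{thm}

Call a ball $B$ \emph{balanced} for $A$ if $\mu(A\cap B)=\mu(B)/2$. For such a ball, the Poincar\'e inequality gives $h(B)\lesssim P(A,B)$. Continuity in the radius and the $5r$-covering lemma now give the usual boxing principle.

\begin{lem}\label{boxing}
If $A$ has density one at $x$ and fills at most half of $B(x,R)$, then $B(x,r)$ is balanced for some $r\le R$. Any family of balanced balls with bounded radii in an open set $U$ contains disjoint balls $B_i$ such that the balls $5B_i$ cover its union and $\sum h(5B_i)\lesssim P(A,U)$.
\end{lem}

\subsection{The Whitney graph}
The construction has two parameters, $0<s\le1$ and $K\ge1$. If $X$ is unbounded, we take $s=K=1$. If $X$ is bounded, they are fixed in the proof of Proposition \ref{partition}.

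Put $r_x=\min\{\dist(x,X\setminus\Omega),s\}/100$ and $B_x=B(x,r_x)$. Let $V\subset\Omega$ be a maximal set for which the balls $B_x$, $x\in V$, are disjoint. The balls $3B_x$ cover $\Omega$, and the balls $20B_x$ have bounded overlap. Take a partition of unity $\{\varphi_x\}_{x\in V}$ on $\Omega$ such that $\varphi_x$ is $C/r_x$-Lipschitz, vanishes outside $4B_x$, and is at least $c$ on $B_x$.

Write $m(x)=\mu(B_x)$ and $m(A)=\sum_{x\in A}m(x)$. Join distinct $x,y\in V$ by an edge of weight
\[
w(x,y)=m(x)/r_x+m(y)/r_y
\]
if $4B_x\cap4B_y\ne\emptyset$. In that case $d(x,y)\le10r_x$ and $w(x,y)\approx m(x)/r_x$. Each vertex has boundedly many such neighbours. Add one more vertex $o$, joined to every $x\in V$ with weight $w(x,o)=Km(x)$. For $A\subset V$ let $A^c=(V\setminus A)\cup\{o\}$, and set
\[
w(A,A')=\sum_{x\in A,\,y\in A'}w(x,y),\qquad b(A)=w(A,A^c).
\]

If $x\in V$ and $r\ge r_x$, then $m(V\cap B(x,r))\lesssim\mu(B(x,r))$. Moreover, for every finite $S\subset V$ and every $r>0$ there is $\rho\in(r,2r)$ with
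\begin{equation}\label{radius}
w\big(S\cap B(x,\rho),\,S\setminus B(x,\rho)\big)\le\frac Cr\,m(S\cap B(x,2r)).
\end{equation}
Indeed, an edge at $y$ is cut only for $\rho$ in an interval of length at most $10r_y$, so \eqref{radius} holds on average. None of the constants so far depends on $s$ or $K$.

Let $\W$ be the space of functions $a$ on $V\cup\{o\}$ with $a(o)=0$ and
\[
\|a\|=\sum_{\text{edges }\{x,y\}}w(x,y)|a(x)-a(y)|<\infty .
\]
It is isometric to a subspace of $\ell^1$. Let $\W_0$ be the closure of the finitely supported functions. Define
\[
\Pi u(x)=\frac1{m(x)}\int_{B_x}u\,d\mu,\qquad \Sigma a=\sum_{x\in V}a(x)\varphi_x .
\]

\begin{lem}\label{discrete}
The operators $\Pi:BV(\Omega)\to\W$ and $\Sigma:\W\to N^{1,1}(\Omega)$ are bounded. They map $BV_0(\Omega)$ into $\W_0$ and $\W_0$ into $N_0^{1,1}(\Omega)$, respectively. The function $u-\Sigma\Pi u$ belongs to $BV_0(\Omega)$ if $u\in BV(\Omega)$, and to $N^{1,1}_0(\Omega)$ if $u\in N^{1,1}(\Omega)$.
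\end{lem}
\begin{proof}
The bound for $\Pi$ follows from the Poincar\'e inequality on the balls $20B_x$. On $4B_x$, the local Lipschitz constant of $\Sigma a$ is at most $Cr_x^{-1}\sum_y|a(y)-a(x)|$, where $y$ runs over the neighbours of $x$ in $V$. This gives the bound for $\Sigma$. Both operators respect compact, or finite, supports. Finally,
\[
u-\Sigma\Pi u=\sum_x\varphi_x\,(u-\Pi u(x)).
\]
The terms have compact support, and by the Poincar\'e inequality the series converges absolutely in the relevant norm.
\end{proof}

Hence the inclusion $N^{1,1}(\Omega)\subset BV(\Omega)$ induces an isomorphism of $\T(\Omega)$ onto $BV(\Omega)/BV_0(\Omega)$. From now on we use the norm of the latter quotient, and we write $\Tr u$ also for $u\in BV(\Omega)$. If $u-v$ has compact support, then so does $|u|-|v|$. Therefore
\begin{equation}\label{lattice}
\big\|\Tr|u|\big\|\le\|\Tr u\|.
\end{equation}

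\subsection{Boundary values}
For each $x\in\bo$, the map $u\mapsto u^\vee(x)$ is a seminorm, possibly infinite, and it is monotone in $|u|$. We also have
\begin{equation}\label{layer}
\int_{\bo}u^\vee\,d\Hm=\int_0^\infty\Hm\big(\Ct(\{|u|>t\})\big)\,dt .
\end{equation}
The next two lemmas are in the spirit of known results on thin obstacles and zero boundary values \cite{KKST,LS}. We include their proofs.

\begin{lem}\label{lower}
If $u_k\in BV_0(\Omega)$ and $u_k\to u$ in $L^1_{\rm loc}(\Omega)$, then
\[
\int_{\bo}u^\vee d\Hm\lesssim\liminf_k\|u_k\|_{BV}.
\]
In particular, $v^\vee=0$ $\Hm$-a.e.\ for every $v\in BV_0(\Omega)$.
\end{lem}
\begin{proof}
We may assume that the $u_k$ have compact support and converge a.e. By \eqref{layer}, the coarea formula and Fatou's lemma, it suffices to prove the following. If $A_k\Subset\Omega$, $\chi_{A_k}\to\chi_A$ a.e.\ and $P(A_k)\to M<\infty$, then $\Hm(\Ct(A))\lesssim M$.

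Lower semicontinuity gives $P(A)\le M$, so $\Hm(\partial^*A)\lesssim M$. Let $G$ be a bounded subset of $\Ct(A)\setminus\partial^*A$, and let $\delta>0$. The set $A\setminus A_k$ has density one at every $x\in G$. For large $k$, it fills at most half of $B(x,\delta)$ for all $x\in G$. Lemma \ref{boxing} gives
\[
\Hm_{5\delta}(G)\lesssim P(A\setminus A_k)\le P(A)+P(A_k).
\]
Let $k\to\infty$ and $\delta\to0$, and then exhaust by bounded sets $G$.

For the last assertion, apply the estimate to the constant sequence $v-v'$, where $v'$ has compact support and is close to $v$ in norm.
\end{proof}

\begin{lem}\label{upper}
Every $u\in BV(\Omega)$ satisfies $\|\Tr u\|\lesssim\int_{\bo}u^\vee d\Hm$.
\end{lem}
\begin{proof}
We may assume that the integral is finite and that $u\ge0$. Truncations converge in the $BV$ norm by the coarea formula, so we may also assume that $u$ is bounded. Write $N_\varepsilon=\{x:\dist(x,\bo)<\varepsilon\}$, and fix $\varepsilon\in(0,1)$.

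Let $A\subset\Omega$ satisfy $P(A,\Omega)<\infty$ and $\Hm(\Ct(A))<\infty$, and let $\tau>0$. We claim that there is $\phi_A\ge0$, vanishing outside $N_\varepsilon$, such that
\begin{equation}\label{majorant}
\|\phi_A\|_{BV(X)}\lesssim\Hm(\Ct(A))+\tau,\qquad \chi_A\le\phi_A\ \text{ a.e.\ in a neighbourhood of }\bo.
\end{equation}
Since $\partial^*A\setminus\Omega\subset\Ct(A)$, Theorem \ref{federer} shows that $P(A)<\infty$, and that $P(A,N_\delta)\lesssim\Hm(\Ct(A))+\tau$ for some $\delta<\varepsilon/20$. Consider all balanced balls of radius at most $\delta$ contained in $N_\delta$. By Lemma \ref{boxing}, we can cover their union, together with $\Ct(A)$, by balls $B_i$ of radius at most $5\delta$ such that
\[
2B_i\subset N_\varepsilon,\qquad \sum h(B_i)\lesssim\Hm(\Ct(A))+\tau .
\]
If $x\in\bo\setminus\Ct(A)$ and $r$ is small, then $A$ fills at most half of $B(y,r)$ for every $y\in B(x,r)$. So every density point of $A$ in $B(x,r)$ is the centre of one of the balanced balls. Thus the $B_i$ cover almost all of $A$ near every point of $\bo$. The sum of Lipschitz cut-off functions for the $B_i$ satisfies \eqref{majorant}.

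Choose $t_j\in(2^{j-1},2^j)$, $j\in\mathbb Z$, such that $A_j=\{u>t_j\}$ has finite perimeter in $\Omega$. Put $\phi=\sum2^{j+1}\phi_{A_j}$, summing over the $j$ with $t_j<\sup u$. For suitable values of $\tau$,
\[
\|\phi\|_{BV(X)}\lesssim\int_{\bo}u^\vee d\Hm+\varepsilon .
\]
For $t>0$ the function $(u-\phi-t)_+$ vanishes near $\bo$, because only finitely many $j$ are relevant where $u>t$. Cutting off at infinity shows that it belongs to $BV_0(\Omega)$. Letting $t\to0$, we obtain $(u-\phi)_+\in BV_0(\Omega)$. Hence
\[
\|\Tr u\|\le\|\min\{u,\phi\}\|_{BV}\le\|\phi\|_{BV(X)}+\|Du\|(\Omega\cap N_{2\varepsilon}).
\]
The last term tends to zero with $\varepsilon$.
\end{proof}

\section{Proofs}\label{proofs}
\subsection{A decomposition of the Whitney graph}

\begin{prop}\label{partition}
Every finite set $U\subset V$ has a partition $\mathcal A$ such that
\begin{align}
\sum_{A\in\mathcal A}b(S\cap A)&\le48\,b(S)&&\text{for all }S\subset U,\label{hardy}\\
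w(S,A^c)&\le C\,w(S,A\setminus S)&&\text{if }S\subset A\in\mathcal A\text{ and }m(S)\le m(A)/2.\label{trace}
\end{align}
The constant $C$ depends only on $X$.
\end{prop}

\begin{proof}
A small number $\eta\in(0,1)$ will be fixed in Steps 2 and 4. It depends only on the doubling and Poincar\'e constants, and not on $s$ or $K$.

\medskip\noindent{\bf Step 1: A greedy partition.}
Put $U_1=U$. Given $U_k\neq\emptyset$, call a nonempty set $D\subset U_k$ \emph{loose} if
\[
w(D,U_k\setminus D)\le\tfrac12w(D,U_k^c).
\]
The set $U_k$ itself is loose. Among the loose sets of smallest diameter, choose $D_k$ minimal with respect to inclusion. Put $U_{k+1}=U_k\setminus D_k$. The sets $D_k$ partition $U$.

No proper subset of $D_k$ is loose. So for nonempty $S\subset D_k$ we have
\[
w(D_k\setminus S,U_{k+1})+w(D_k\setminus S,S)\ge\tfrac12w(D_k\setminus S,U_k^c).
\]
Subtracting this from $w(D_k,U_{k+1})\le\frac12w(D_k,U_k^c)$ gives
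\begin{equation}\label{newold}
w(S,U_{k+1})\le\tfrac12w(S,U_k^c)+w(S,D_k\setminus S),\qquad S\subset D_k .
\end{equation}

Now let $S\subset U$, write $S_k=S\cap D_k$, and set
\[
I=\sum_kw(S_k,D_k\setminus S),\qquad N=\sum_kw(S_k,U_{k+1}),\qquad O=\sum_kw(S_k,U_k^c).
\]
Clearly $I\le b(S)$, and $N\le O/2+I$ by \eqref{newold}. An edge counted in $O$ either leaves $S$, or joins $S_k$ to some $S_i$ with $i<k$ and is then counted in $N$. So $O\le N+b(S)$. It follows that $O\le4b(S)$ and $N\le3b(S)$. Hence
\begin{equation}\label{hardy1}
\sum_kb(S\cap D_k)=I+N+O\le8\,b(S).
\end{equation}

We next bound the boundary of $D=D_k$ inside balls. Suppose that $\Delta=\diam D>0$. Then $r_x\le\Delta$ for all $x\in D$. Let $x\in D$ and $r_x\le r<\Delta/4$, and choose $\rho$ by \eqref{radius} for the set $U_k$. The set $U_k\cap B(x,\rho)$ has diameter less than $\Delta$, so it is not loose. Therefore
\begin{equation}\label{growth0}
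w(D\cap B(x,r),U_k^c)\le C\,h(x,r),
\end{equation}
with $C$ independent of $s$ and $K$.

We use this to arrange that
\begin{equation}\label{small}
m(D_k)\le\eta\,\mu(X)\qquad\text{for all }k.
\end{equation}
If $X$ is unbounded, then $\mu(X)=\infty$ and there is nothing to prove. Otherwise, fix $s$ so small that $\mu(B(x,5s))\le\eta\mu(X)$ for all $x$. This settles the case $\Delta\le4s$. If $\Delta>4s$, then \eqref{growth0}, applied to the edges ending at $o$, gives $Km(D\cap B(x,s))\le C\mu(B(x,s))/s$ for $x\in D$. Summing over a maximal $s$-separated subset of $D$, we get $m(D)\le C\mu(X)/(Ks)$. Fix $K$ so large that \eqref{small} follows.

For any $L\ge1$, the estimate \eqref{growth0} remains true for $r_x\le r\le L\Delta$, with a constant that also depends on $L$ and $K$. To see this, cover $D$ by boundedly many balls $B(y,\Delta/5)$ with $y\in D$. If $r_y\le\Delta/5$, then \eqref{growth0} applies to this ball. Otherwise $y$ is its only vertex, and $b(\{y\})\lesssim h(y,\Delta)$. Thus $w(D,U_k^c)\lesssim h(x,\Delta)$, which gives the claim.

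Finally, choose $\rho$ by \eqref{radius} for the set $D$, and use \eqref{newold}. We conclude that for $x\in D$ and $r_x\le r\le L\Delta$ there is $\rho\in(r,2r)$ with
\begin{equation}\label{growth}
b(D\cap B(x,\rho))\le C_L\,h(x,r).
\end{equation}

\medskip\noindent{\bf Step 2: An isoperimetric functional.}
Let $\varrho(x,t)=\inf\{r:\mu(B(x,r))\ge t\}$. For finite $A\subset V$ with $m(A)\le\eta\mu(X)$, put
\[
\Phi(A)=\sum_{x\in A}\frac{m(x)}{\varrho(x,m(A))}.
\]
In $\R^n$ this is a multiple of $m(A)^{(n-1)/n}$. Since $\varrho$ increases with $t$, we have $\Phi(A)\le\Phi(S)+\Phi(A\setminus S)$ for $S\subset A$. By \eqref{annular}, $\varrho(x,t/2)\le(1-c_0)\varrho(x,t)$. Hence
\begin{equation}\label{concave}
\Phi(A)\le(1-c_0)\Phi(S)+\Phi(A\setminus S)\qquad\text{if }S\subset A,\ m(S)\le m(A)/2.
\end{equation}

We claim that
\begin{equation}\label{iso}
\Phi(A)\le C_0\,b(A),
\end{equation}
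with $C_0$ independent of $s$ and $K$, and of $\eta$ once $\eta$ is small. By the coarea formula, some superlevel set $G$ of $\Sigma\chi_A$ contains $\bigcup_{x\in A}B_x$ and satisfies
\[
P(G)\lesssim w(A,V\setminus A),\qquad \mu(G)\lesssim m(A).
\]
For small $\eta$ we have $\mu(G)\le\mu(X)/2$. So each $x\in A$ is the centre of a ball that is balanced for $G$, with radius between $r_x$ and $2\diam X$. Select balls $B_i$, of radii $R_i$, by Lemma \ref{boxing}. Since $\mu(B_i)\lesssim m(A)$, the upper bound in \eqref{doubling} gives $\varrho(y,m(A))\gtrsim R_i$ for $y\in5B_i$. Thus
\[
\Phi(A)\lesssim\sum_i\frac{m(V\cap5B_i)}{R_i}\lesssim\sum_ih(B_i)\lesssim P(G),
\]
which proves \eqref{iso}.

\medskip\noindent{\bf Step 3: A variational partition.}
Put $\kappa=1/(2C_0)$. For each $D=D_k$, choose a partition $\{A_j\}$ of $D$ that minimizes
\[
\sum_j\big(b(A_j)-\kappa\,\Phi(A_j)\big).
\]
Let $\mathcal A$ consist of the sets obtained in this way, for all $k$. We will use the identity
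\begin{equation}\label{split}
b(A\cap S)+b(A\setminus S)=b(A)+2w(A\cap S,A\setminus S).
\end{equation}

First split one set $A=A_j$ into $S$ and $A\setminus S$. Minimality and \eqref{concave} give
\begin{equation}\label{reliso}
2w(S,A\setminus S)\ge\kappa c_0\,\Phi(S)\qquad\text{if }S\subset A,\ m(S)\le m(A)/2 .
\end{equation}

Next let $S\subset D$ be arbitrary, and compare with the partition formed by $S$ and the sets $A_j\setminus S$. By minimality, \eqref{split}, the subadditivity of $\Phi$ and \eqref{iso},
\[
\sum_jb(A_j\cap S)\le3b(S)+\kappa\sum_j\Phi(A_j\cap S)\le3b(S)+\frac12\sum_jb(A_j\cap S).
\]
So $\sum_jb(A_j\cap S)\le6b(S)$. With \eqref{hardy1}, this proves \eqref{hardy}. With \eqref{growth}, it shows that for $A\in\mathcal A$ contained in $D$,
\begin{equation}\label{growthA}
w(A\cap B(x,r),A^c)\le6C_L\,h(x,r)\qquad\text{if }x\in A,\ r_x\le r\le L\diam D .
\end{equation}

\medskip\noindent{\bf Step 4: The trace inequality.}
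Let $\emptyset\neq S\subset A\subset D$, where $A\in\mathcal A$ and $m(S)\le m(A)/2$. Then $\diam D>0$. For $x\in S$, let $R=R_x$ be the smallest number of the form $2^ir_x$, $i\ge0$, such that
\[
m(S\cap B(x,R))\le\eta\,\mu(B(x,R)).
\]
It exists by \eqref{small}, and $i\ge1$ because $\eta<1$. Since $m(S)\le\mu(B(x,2\diam D))$, it follows from \eqref{doubling} and \eqref{small} that $R\le C(\eta)\diam D$.

By \eqref{radius} and the minimality of $R$, there is $\rho\in(R/2,R)$ such that $S'=S\cap B(x,\rho)$ satisfies
\[
w(S',S\setminus S')\le C\eta\,h(x,R),\qquad c\eta\,\mu(B(x,R))\le m(S')\le\eta\,\mu(B(x,R)).
\]
The lower bound in \eqref{doubling} gives $\varrho(y,m(S'))\le C\eta^{1/Q}R$ for $y\in S'$. So $\Phi(S')\ge c\eta^{1-1/Q}h(x,R)$. Applying \eqref{reliso} to $S'$, we obtain
\[
w(S',A\setminus S)=w(S',A\setminus S')-w(S',S\setminus S')\ge\big(c\eta^{1-1/Q}-C\eta\big)h(x,R).
\]
Here $c$ and $C$ do not depend on $\eta$, $s$ or $K$. We fix $\eta$ so small that
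\[
w(S\cap B(x,R_x),A\setminus S)\ge\eta\,h(x,R_x).
\]
Choose disjoint balls $B_i$ among the $B(x,R_x)$ such that the balls $5B_i$ cover $S$. By \eqref{growthA},
\[
w(S,A^c)\le\sum_iw(A\cap5B_i,A^c)\lesssim\sum_ih(B_i)\lesssim\sum_iw(S\cap B_i,A\setminus S)\le w(S,A\setminus S).
\]
This is \eqref{trace}.
\end{proof}

The partition gives linear projections with a uniform bound.

\begin{lem}\label{projection}
Let $U$ and $\mathcal A$ be as in Proposition \ref{partition}. For each $A\in\mathcal A$ there is a convex combination $\ell_A$ of point evaluations on $U^c$ such that the operator
\[
R_Ua=\sum_{A\in\mathcal A}\chi_A\,(a-\ell_A(a))
\]
satisfies $\|R_Ua\|\lesssim\|a\|$ for all $a\in\W$.
\end{lem}
\begin{proof}
For $x\in A\in\mathcal A$ put $\sigma(x)=w(\{x\},A^c)$, so that $\sigma(A)=b(A)>0$. By \eqref{hardy}, $\sigma(S)\le48b(S)$ for all $S\subset U$. By the max-flow min-cut theorem, there is a flow with edge capacities $48w$ that carries the mass $\sigma$ to $U^c$. Decompose it into finitely many paths $\alpha$, with masses $\pi(\alpha)$, initial points $\alpha_-\in U$ and end points $\alpha_+\in U^c$. The paths starting at $x$ have total mass $\sigma(x)$, and
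\[
\sum_\alpha\pi(\alpha)|a(\alpha_+)-a(\alpha_-)|\le48\|a\|.
\]
Define
\[
\ell_A(a)=\frac1{\sigma(A)}\sum_{\alpha_-\in A}\pi(\alpha)\,a(\alpha_+).
\]

Let $c_A$ be a median of $a$ on $A$ with respect to $m$. Apply \eqref{trace} to the sets $\{x\in A:\pm(a(x)-c_A)>t\}$ and integrate over $t>0$. This gives
\[
\sum_A\sum_{x\in A}\sigma(x)|a(x)-c_A|\lesssim\|a\|.
\]
Moreover,
\[
\sigma(A)|\ell_A(a)-c_A|\le\sum_{\alpha_-\in A}\pi(\alpha)|a(\alpha_+)-a(\alpha_-)|+\sum_{x\in A}\sigma(x)|a(x)-c_A|.
\]
Together these estimates show that $\sum_{x\in U}\sigma(x)|R_Ua(x)|\lesssim\|a\|$. This bounds the contribution to $\|R_Ua\|$ of all edges that leave some $A\in\mathcal A$. On an edge inside $A$, the functions $R_Ua$ and $a$ have the same increment.
\end{proof}

\subsection{Proof of Theorem \ref{structure}}
\begin{proof}
Choose finite sets $V_n\uparrow V$, with partitions $\mathcal A_n$ as above, and put $T_n={\rm Id}-R_{V_n}$. The space $\W$ is separable, and point evaluations are bounded on it. After passing to a subsequence, we may therefore assume that $Ta(x)=\lim_nT_na(x)$ exists for all $a\in\W$ and $x\in V$. We may also assume that any two vertices lie in the same member of $\mathcal A_n$ either for all large $n$ or for no large $n$. This defines a partition $\{A_j\}$ of $V$, and $Ta$ is constant on each $A_j$.

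Fatou's lemma gives $\|Ta\|\lesssim\|a\|$. If $a$ is supported in $V_n$, then $T_na=0$. So $T$ vanishes on $\W_0$, and $T\Pi u$ depends only on $f=\Tr u$. Let $\ell_j(f)$ be its value on $A_j$. If $0\le u\le1$, then $0\le\ell_j(f)\le1$. Put
\[
\psi_j=\Sigma\chi_{A_j},\qquad m_j=Km(A_j),\qquad w_{ij}=w(A_i,A_j).
\]
Then $E_0f=\Sigma T\Pi u$, and the two sums in \eqref{norm} add up to $\|T\Pi u\|$.

\medskip\noindent{\bf Trace part.}
Taking the infimum over all $u$ with trace $f$, we get
\[
\|E_0f\|_{N^{1,1}(\Omega)}\lesssim\|T\Pi u\|\lesssim\|f\|.
\]
The function $u-E_0f$ is the limit in $L^1_{\rm loc}(\Omega)$ of the functions
\[
(u-\Sigma\Pi u)+\Sigma R_{V_n}\Pi u .
\]
These belong to $BV_0(\Omega)$ and have norm at most $C\|u\|_{BV}$. By Lemma \ref{lower}, the integral in \eqref{norm} is at most $C\|u\|_{BV}$. By the same lemma, it does not depend on the choice of $u$. Hence it is at most $C\|f\|$.

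\medskip\noindent{\bf Extension part.}
By Lemmas \ref{discrete} and \ref{upper},
\[
\|f\|\le\|\Tr E_0f\|+\|\Tr(u-E_0f)\|\lesssim\|T\Pi u\|+\int_{\bo}(u-E_0f)^\vee d\Hm .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\begin{proof}
{\bf (i) implies (ii).} By Lemma \ref{discrete}, $f=\Tr\Sigma\Pi Ef$. So $\|f\|\approx\|\Pi Ef\|$, and $\Pi E$ embeds $\T(\Omega)$ in $\W$, hence in $\ell^1$.

\medskip\noindent{\bf (ii) implies (iii).} Suppose that a set $A$ violates (iii). After intersecting it with a large ball of finite perimeter, we may assume that it is bounded.

We first remove the atoms. Let $x_1,x_2,\dots$ be the points of $\Ct(A)$ of positive $\Hm$-measure, and let $F'=\Ct(A)\setminus\{x_1,x_2,\dots\}$. Then $\Hm(F')>0$. Choose $R_i>0$ with
\[
\sum_i\Hm(F'\cap B(x_i,2R_i))<\Hm(F').
\]
We have $\liminf_{r\to0}h(x_i,r)\lesssim\Hm(\{x_i\})$. So the coarea formula gives balls $B_i\subset B(x_i,R_i)$, centred at $x_i$, with
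\[
P(B_i)\lesssim\Hm(\{x_i\}),\qquad \mu(B_i)\le2^{-i}\mu(B(x_i,R_i)).
\]
Let $x\notin\bigcup_iB(x_i,2R_i)$. If $B(x,r)$ meets $B_i$, then $R_i\le r$ and $\mu(B_i)\lesssim2^{-i}\mu(B(x,r))$. Hence $\bigcup B_i$ has density zero at $x$. Replace $A$ by $A\setminus\bigcup B_i$. Then $\chi_A\in BV(\Omega)$, and $\nu=\Hm|_{\Ct(A)}$ is a finite nonzero measure without atoms.

For a bounded Lipschitz function $\phi$, put $J\phi=\Tr(\phi\chi_A)$. We have $(\phi\chi_A)^\vee=|\phi|\chi_{\Ct(A)}$. So, by Lemma \ref{upper}, $J$ extends to a bounded operator from $L^1(\nu)$ to $\T(\Omega)$. By \eqref{lattice} and density,
\[
\big\|J|\phi|\big\|\le\|J\phi\|,\qquad\phi\in L^1(\nu).
\]
Since $\nu$ has no atoms, it carries a Rademacher sequence $\phi_k$. Thus $|\phi_k|=1$, and $\phi_k\to0$ weakly in $L^1(\nu)$. By (ii) and Schur's theorem, weakly null sequences in $\T(\Omega)$ converge in norm. Therefore
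\[
\|\Tr\chi_A\|=\|J1\|\le\|J\phi_k\|\to0 .
\]
So $\chi_A\in BV_0(\Omega)$, and Lemma \ref{lower} gives $\nu=0$. This is a contradiction.

\medskip\noindent{\bf (iii) implies (i).} Let $Y$ be the space of all $v\in BV(\Omega)$ with $\int_{\bo}v^\vee d\Hm<\infty$, and let
\[
Z=\{x\in\bo:\ 0<\Hm(\{x\})<\infty\}.
\]
By (iii), \eqref{layer} and the coarea formula, for $v\in Y$ the measure $v^\vee d\Hm$ is concentrated on a countable subset of $Z$. By Theorem \ref{structure}, $u-E_0\Tr u\in Y$ for every $u$. If $Z=\emptyset$, then Lemma \ref{upper} shows that this function has trace zero, and we take $E=E_0$.

In general we correct $E_0$ at the atoms. For $x\in Z$, let $Y_x$ be the quotient of $Y$ by $\{v:v^\vee(x)=0\}$. It is a normed vector lattice, in which the class $[v]_x$ has norm $v^\vee(x)$.

We claim that $\dim Y_x\le1/c_1$. A normed vector lattice of dimension at least $N$ contains $N$ disjoint nonzero positive elements. Represent them by functions $v_i\ge0$. For a suitable small $t>0$, the sets $G_i=\{v_i>t\}$ have positive upper density at $x$. By Theorem \ref{federer}, we may choose $t$ so that they also have finite perimeter in $X$. Since $\Hm(\{x\})>0$, the same theorem shows that each $G_i$ has lower density at least $c_1$ at $x$. Their pairwise intersections have density zero at $x$. So $Nc_1\le1$, as claimed.

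Let $0\le\phi_{x,r}\le1$ be a Lipschitz function that equals one near $x$ and vanishes outside $B(x,r)$. By Lemma \ref{upper} and dominated convergence, the limit
\[
J_x[v]_x=\lim_{r\to0}\Tr(\phi_{x,r}v)
\]
exists and has norm at most $C\Hm(\{x\})v^\vee(x)$. So it defines a linear operator $J_x:Y_x\to\T(\Omega)$. In the same way, for every finite $Z'\subset Z$,
\[
\Big\|\Tr v-\sum_{x\in Z'}J_x[v]_x\Big\|\lesssim\int_{\bo\setminus Z'}v^\vee d\Hm .
\]
Hence $\Tr v=\sum_{x\in Z}J_x[v]_x$ for all $v\in Y$.

By lifting the image of an Auerbach basis of $Y_x$, we find a linear operator $L_x:Y_x\to N^{1,1}(\Omega)$ with $\Tr\circ L_x=J_x$ and $\|L_x\|\lesssim\Hm(\{x\})$. For $f=\Tr u$, define
\[
Ef=E_0f+\sum_{x\in Z}L_x[u-E_0f]_x .
\]
By Lemma \ref{lower}, this does not depend on the choice of $u$. By \eqref{norm}, the series converges absolutely and $\|Ef\|_{N^{1,1}(\Omega)}\lesssim\|f\|$. The operator $E$ is linear, and $\Tr Ef=\Tr E_0f+\Tr(u-E_0f)=f$.
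\end{proof}

\subsection{Proof of Corollary \ref{planar}}
A point of $\bo$ is a \emph{cone point} if it is a vertex of an open triangle contained in $\Omega$. By theorems of McMillan, Makarov and Pommerenke, harmonic measure is singular with respect to $\Hm^1$ if and only if the set of cone points has zero length; see \cite[Chapters VI and VIII]{GM}. We show that (iii) fails exactly when this set has positive length. The facts on rectifiability that we use can be found in \cite{AFP,Mat}.

\begin{proof}
Suppose that the cone points have positive length. Then there are an open triangle $\Theta$ with a vertex at the origin, and a set $F\subset\bo$ of positive length, such that $F+\Theta\subset\Omega$. If we take $F$ of small diameter, then $A=F+\Theta$ is a Lipschitz domain. Since $F\subset\Ct(A)\subset\partial A$, condition (iii) fails.

Conversely, let $A$ have finite perimeter in $\Omega$, and let $F=\Ct(A)$ have finite positive length. Then $P(A)<\infty$ by Theorem \ref{federer}. Let $\Gamma$ be the union of $\partial^*A$ and the rectifiable part of $F$. It is rectifiable and has finite length. We claim that every small disc $B=B(z,r)$ with $z\in\bo$ and $|B\setminus A|\le|B|/10$ satisfies
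\begin{equation}\label{length}
\Hm^1(\Gamma\cap B)\ge cr .
\end{equation}
Since $\bo$ is connected, it contains a continuum $G\subset\overline B(z,r/2)$ that joins $z$ to $\partial B(z,r/2)$. At each $y\in G\setminus F$, the complement of $A$ has density one and fills less than half of $B(y,r/2)$. By Lemma \ref{boxing}, $G\setminus F$ is covered by discs of total diameter at most $CP(A,B)$. The projections of $G$ have length at least $r/4$ for an interval of directions. By the Besicovitch projection theorem, the purely unrectifiable part of $F$ projects to a null set in one of these directions. So $r/4\le\Hm^1(\Gamma\cap B)+CP(A,B)$, and \eqref{length} follows.

For $\Hm^1$-a.e.\ $x\in F$ there is a half-plane $H$ with $x\in\partial H$ such that, as $r\to0$,
\[
|B(x,r)\cap H\setminus A|=o(r^2),\qquad
\Hm^1\big(\{y\in\Gamma\cap B(x,r):\dist(y,\partial H)>r/10\}\big)=o(r).
\]
For $x\in\partial^*A$, this follows from De Giorgi's structure theorem and the rectifiability of $\Gamma$. At the other points of $F$ the set $A$ has density one, and at almost all of them $\Gamma$ has either an approximate tangent line or density zero.

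Fix such a point $x$. Consider the cone in $H$ with vertex $x$, opening $\pi/2$, and axis normal to $\partial H$. If points $z\in\bo$ in this cone tended to $x$, then the discs $B(z,|z-x|/4)$ would contradict \eqref{length}. So a small triangle with vertex $x$ in this cone misses $\bo$. It meets $A$, and hence lies in $\Omega$. Thus almost every point of $F$ is a cone point.
\end{proof}

\subsection{Proof of Corollary \ref{weights}}
\begin{proof}
Let $\Omega=\R^{n+1}_+$. The measure $d\mu=\gamma\,dx$ is doubling and supports a $1$-Poincar\'e inequality, and $N^{1,1}(\Omega)=W^{1,1}(\Omega,\gamma)$; see \cite[Appendix A]{BB}. Contact sets are the same for $\mu$ and for Lebesgue measure. If $B$ has radius $r$ and $\gamma_B$ is the Lebesgue mean of $\gamma$ over $B$, then $h(B)\approx r^n\gamma_B$, and $\gamma\gtrsim\gamma_B$ a.e.\ on $B$. We write $|F|$ for the $n$-dimensional measure of $F\subset\R^n$.

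Let $P(A,\Omega)<\infty$. We first show that
\begin{equation}\label{null}
\Hm(\Ct(A))>0\quad\text{implies}\quad|\Ct(A)|>0 .
\end{equation}
The perimeter of $A$ in $\Omega\cap N_\varepsilon$ tends to zero with $\varepsilon$. By the $5r$-covering lemma, it follows that $P(A,\Omega\cap B(x,r))=o(h(x,r))$ for $\Hm$-a.e.\ $x\in\R^n$. Take such a point in $\Ct(A)$. The unweighted perimeter of $A$ in the half-ball $\Omega\cap B(x,r)$ is then $o(r^n)$. Along a sequence of radii, $A$ fills a fixed fraction of this half-ball. By the classical trace inequality, the trace of $\chi_A$ is nonzero on a set of positive measure. Almost all of that set lies in $\Ct(A)$, which proves \eqref{null}.

By \eqref{null} and Lemma \ref{upper}, the kernel of the classical trace is $N^{1,1}_0(\Omega)$. So $\T(\Omega)$ is the usual trace space.

Assume \eqref{blowup}. By Egorov's theorem, $\Hm(F)=\infty$ whenever $|F|>0$. Together with \eqref{null}, this gives (iii).

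Now suppose that \eqref{blowup} fails. By the $A_1$ condition, there are a number $N$ and a compact set $F\subset\R^n$ with $|F|>0$ and $\diam F\le1$ such that $\gamma_{B(x,r)}\le N$ for all $x\in F$ and $r>0$. Then $\Hm|_F$ is comparable to Lebesgue measure on $F$. For $(x,t)\in\Omega$ put
\[
g(x,t)=\max\{\dist(x,F)/t,\ t\}.
\]
Let $I$ be a dyadic Whitney cube of $\Omega$, of side $l(I)$, that meets $\{1<g<2\}$. Then $\mu(I)\lesssim Nl(I)^{n+1}$, and $|\nabla g|\lesssim1/l(I)$ on $I$. Apart from finitely many, these cubes lie above Whitney cubes of $\R^n\setminus F$ of comparable size, with bounded multiplicity. They also stay in a bounded set. Hence
\[
\int_{\{1<g<2\}}|\nabla g|\,d\mu\lesssim N\sum_Il(I)^n<\infty .
\]
By the coarea formula, $A=\{g<\tau\}$ has finite perimeter in $\Omega$ for some $\tau\in(1,2)$. Its contact set is $F$, so (iii) fails.
\end{proof}

\begin{rem}\label{local}
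The problem in \cite{Ty} is stated for functions on all of $\R^{n+1}$ and for local $A_1$ weights. The answer is again \eqref{blowup}.

By the doubling property, the even reflection of $\Sigma\Pi Ef$ has controlled norm in $W^{1,1}(\R^{n+1},\gamma)$. So the one-sided and two-sided problems are equivalent.

A local $A_1$ weight, restricted to a cube of fixed size centred on $\R^n$, extends by successive reflections to an $A_1$ weight with a uniform constant \cite{Ry}. This extension preserves \eqref{blowup}. Sufficiency therefore follows from a partition of unity and the uniform bound in Theorem \ref{main}. The proof of necessity is local, since it only uses traces of functions supported in the set $A$ above, which lies in a cube of fixed size.
\end{rem}

\end{document}
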